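\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\CT{\mathop{\mathrm{CT}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bT}{\mathbf T}
\newcommand{\ol}{\overline}
\newcommand{\pp}{\mathrm p}

\begin{document}

\title{All Layers of the $q$-Dyson Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula for every coefficient of the $q$-Dyson product. It is a sum over chains of subsets, weighted by $q$-analogs of Kostant's partition function, and chains of length one give the first layer formula of Lv, Xin and Zhou. We show that no formula of this shape has fewer terms, and we find the exact denominator of each coefficient divided by the $q$-multinomial coefficient. The same method evaluates Kadell's constant terms and proves the converse of Cai's vanishing theorem for generic parameters.
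\end{abstract}

{\small \emph{Mathematics Subject Classification}. Primary 05A30, secondary 05E05, 33D70.}

{\small \emph{Key words}. $q$-Dyson product, constant term, vertex operator, Kostant partition function}

\section{Introduction}

\subsection{Notation}
Let $N=\{0,1,\dots,n\}$. The vector $\ba=(a_0,\dots,a_n)$ has nonnegative integer entries, $\bv=(v_0,\dots,v_n)$ has integer entries, and $|\ba|$, $|\bv|$ are the sums of the entries. For $T\subseteq N$ we write
\begin{align*}
&\ol T:=N\setminus T,\qquad \sigma(T):=\sum_{i\in T}a_i,\qquad v(T):=\sum_{i\in T}v_i,\qquad t_T:=\prod_{i\in T}t_i,\\
&(z)_m:=(1-z)(1-zq)\cdots(1-zq^{m-1}),\\
&D_n(\bx,\ba,q):=\prod_{0\le i<j\le n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}\qquad(q\mbox{-Dyson product}).
\end{align*}
The $t_i$ are indeterminates, except that \emph{$t_i=q^{a_i}$ in every formula involving $D_n$}. The symbol $\CT$ denotes the constant term, and $\chi(\cdot)$ is the truth function. Symmetric functions $h_\lambda,e_\lambda,s_\lambda$ are as in \cite{mac}, and power sums are written $\pp_r$.

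A \emph{chain} of length $k\ge0$ is a sequence $\bT=(T_1\supseteq\cdots\supseteq T_k)$ of subsets of $N$, with repetitions allowed. We put $T_0=N$ and
\begin{align*}
&S_p:=T_{p-1}\setminus T_p,\qquad n_p:=|S_p|,\qquad d(\bT):=|T_1|+\cdots+|T_k|,\\
&\epsilon_p:=v(T_p)-p|T_p|,\qquad u_p:=q\,t_{S_p},\qquad \tau_{p,i}:=\prod_{l\in S_p,\ l<i}t_l .
\end{align*}
The $S_p$ are the \emph{blocks} of $\bT$. The chain is \emph{admissible} if $\epsilon_1,\dots,\epsilon_k\ge0$, that is, if the average of $\bv$ over each nonempty $T_p$ is at least $p$. Finally, let
\begin{align*}
M(\bT)&:=\prod_{p=1}^k\Big(\prod_{i\in T_p}\tau_{p,i}^{-1}\prod_{i\in S_p}\tau_{p,i}^{\,p-1-v_i}\Big),\\
W_\bT(\bz)&:=\prod_{p=1}^kz_p^{\epsilon_p-\epsilon_{p-1}}\prod_{1\le p<r\le k}\bigg(\frac{1-z_r/z_p}{1-u_rz_r/z_p}\prod_{i\in S_p\cup S_r}\Big(1-\frac{\tau_{r,i}z_r}{\tau_{p,i}z_p}\Big)^{-1}\bigg),\\
K(\bT)&:=\CT_\bz W_\bT(\bz).
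\end{align*}
Functions of $\bz=(z_1,\dots,z_k)$ are always expanded in powers of the ratios $z_r/z_p$ with $p<r$. Thus $K(\bT)$ is a Laurent polynomial in $q$ and the $t_i$.

\subsection{Main results}
The constant term of $D_n(\bx,\ba,1)$ was conjectured by Dyson \cite{dyson} and established by Gunson \cite{gunson}, Wilson \cite{wilson} and Good \cite{good}. The $q$-analog was proposed by Andrews \cite{andrews} and proved in \cite{ZB}; for later proofs see \cite{GX,KN,cai}.

\begin{theorem}[Zeilberger--Bressoud]\label{t-zb}
\[
\CT_\bx D_n(\bx,\ba,q)=\frac{(q)_{|\ba|}}{(q)_{a_0}\cdots(q)_{a_n}}.
\]
\end{theorem}

The other coefficients are $\CT_\bx\bx^{-\bv}D_n$ with $|\bv|=0$. We say that such a coefficient lies in \emph{layer} $\max_iv_i$. For equal parameters, Stembridge \cite{stem} found a general recursion and solved it in the first layer. Lv, Xin and Zhou \cite{LXZ} obtained the first layer for arbitrary parameters, which settled three conjectures of Sills \cite{sills}.

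\begin{theorem}[Lv--Xin--Zhou]\label{t-lxz}
Suppose that $|\bv|=0$ and all $v_i\le1$, with the cyclic normalization $v_0=1$, $v_n\le0$. Let $I_0=\{i:v_i=1\}$ and $L(T)=\sum_{l\notin T}a_l(v_0+\cdots+v_l)$. Then
\[
\CT_\bx\bx^{-\bv}D_n(\bx,\ba,q)=\frac{(q)_{|\ba|}}{(q)_{a_0}\cdots(q)_{a_n}}\sum_{\varnothing\ne T\subseteq I_0}(-1)^{|T|}q^{L(T)}\frac{1-q^{\sigma(T)}}{1-q^{1+|\ba|-\sigma(T)}}.
\]
\end{theorem}

Less is known in the higher layers. At $q=1$, Sills and Zeilberger \cite{SZ} gave an algorithm for individual coefficients, and two families in the second layer were evaluated in \cite{LXZ2}. Also at $q=1$, Gessel, Lv, Xin and Zhou \cite{GLXZ} proved that every coefficient is a multinomial coefficient times a rational function whose denominator has factors of the form $j+\sigma(S)$. The inequality defining admissibility is visible in the proof of their Lemma 2.3.

For general $q$, the closest work is that of Ekhad and Zeilberger \cite{EZ}. They extend the interpolation method of \cite{KN} to an algorithm which, for given $n$ and $\bv$, writes the coefficient as the $q$-multinomial coefficient times a sum of rational functions of $q,q^{a_0},\dots,q^{a_n}$. The summands are indexed by permutations and lattice points and may have poles that cancel. The denominator of the sum is not determined there.

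Our main result removes the restriction $v_i\le1$ from Theorem \ref{t-lxz}.

\begin{theorem}[Main Theorem]\label{t-main}
Let $|\bv|=0$ and $k\ge\max_iv_i$. Then
\begin{equation}\label{e-main}
\CT_\bx\bx^{-\bv}D_n(\bx,\ba,q)=\frac{(q)_{|\ba|+k}}{(q)_{a_0}\cdots(q)_{a_n}}\sum_{\bT}\frac{(-1)^{d(\bT)}M(\bT)K(\bT)}{\prod_{p=1}^k\big(1-q^{p+|\ba|-\sigma(T_p)}\big)},
\end{equation}
where $\bT$ ranges over the admissible chains of length $k$.
\end{theorem}

Here $\epsilon_0=\epsilon_k=0$, so $K(\bT)$ is the coefficient of $\prod_{p<k}(z_{p+1}/z_p)^{\epsilon_p}$ in an explicit product. The cases $k=0$ and $k=1$ give Theorems \ref{t-zb} and \ref{t-lxz}, neither of which is used in the proof. When $k=2$, the weight is a complete symmetric function:
\begin{equation}\label{e-k2}
K(\bT)=h_{\epsilon_1}\big(u_2,\ \tau_{2,i}/\tau_{1,i}\ :\ i\in\ol{T_2},\ i\ne\min\ol{T_2}\big).
\end{equation}
As an example we evaluate the constant term left open in the last section of \cite{LXZ}.

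\begin{cor}\label{c-second}
Let $1\le r\le s\le n$. Put $a=a_1+\cdots+a_n$, $b_i=a_1+\cdots+a_{i-1}$ and $c_j=\chi(j<r)+\chi(j<s)$. Then
\begin{multline*}
\CT_\bx\frac{x_rx_s}{x_0^2}D_n(\bx,\ba,q)=\frac{(q)_{|\ba|}}{(q)_{a_0}\cdots(q)_{a_n}}\cdot\frac{q^{b_r+b_s}(1-q^{a_0})}{1-q^{a+2}}\\
\times\bigg[\frac{q-q^{a_0}}{1-q^{a+1}}+(1-q^{|\ba|+1})\bigg(\sum_{i=2}^n\frac{q^{-b_i}}{1-q^{a+1}}-\sum_{j\ne0,r,s}\frac{q^{-b_j-c_ja_j}}{1-q^{a+1-a_j}}\bigg)\bigg].
\end{multline*}
\end{cor}

At $q=1$ this gives both main theorems of \cite{LXZ2}. For $n=3$ and $r=s=1$ it agrees with the example computed in \cite{EZ}.

In the limit $q\to1$, the weight $K(\bT)$ becomes
\[
\kappa(\bT):=\CT_\bz\prod_{p=1}^kz_p^{\epsilon_p-\epsilon_{p-1}}\prod_{p<r}(1-z_r/z_p)^{-n_p-n_r}.
\]
This is a value of Kostant's partition function of type $A_{k-1}$, in which the root $(p,r)$ has multiplicity $n_p+n_r$.

\begin{theorem}\label{t-q1}
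With $\bv$, $k$ and the range of $\bT$ as in the Main Theorem,
\[
\CT_\bx\bx^{-\bv}\prod_{0\le i\ne j\le n}\Big(1-\frac{x_i}{x_j}\Big)^{a_i}=\frac{(|\ba|+k)!}{a_0!\cdots a_n!}\sum_\bT\frac{(-1)^{d(\bT)}\kappa(\bT)}{\prod_{p=1}^k(p+|\ba|-\sigma(T_p))}.
\]
\end{theorem}

Formula \eqref{e-main} has no superfluous term and no superfluous pole. To state this, let
\begin{equation}\label{e-R}
R_\bv(q,\bt):=(qt_N)_k\sum_{\bT}\frac{(-1)^{d(\bT)}M(\bT)K(\bT)}{\prod_{p=1}^k(1-q^pt_{\ol{T_p}})}.
\end{equation}
At $t_i=q^{a_i}$ this is the coefficient \eqref{e-main} divided by the $q$-multinomial coefficient, so $R_\bv$ does not depend on $k$. Let $R^1_\bv(\ba)$ be its limit as $q\to1$ with $t_i=q^{a_i}$.

\begin{theorem}\label{t-opt}
Let $|\bv|=0$ and $k\ge\max_iv_i$.
\begin{itemize}
\item[{\bf i}] For admissible $\bT$ we have $\kappa(\bT)\ge1$, and $K(\bT)$ is a sum of exactly $\kappa(\bT)$ Laurent monomials, repetitions allowed.
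\item[{\bf ii}] Suppose that $R_\bv=(qt_N)_k\sum_\bT C_\bT/\prod_p(1-q^pt_{\ol{T_p}})$, where $\bT$ ranges over all chains of $k$ proper subsets of $N$ and $C_\bT\in\mathbb Z[q^{\pm1},\bt^{\pm1}]$. Then for admissible $\bT$, at least $\kappa(\bT)$ signed monomials are needed to write $C_\bT$.
\item[{\bf iii}] For $T\ne\varnothing$ let $m(T)=\max\{0,\lfloor v(T)/|T|\rfloor\}$. In lowest terms, the denominators of $R_\bv$ and $R^1_\bv$ are exactly
\[
\prod_{\varnothing\ne T\subseteq N}\ \prod_{p=1}^{m(T)}\big(1-q^pt_{\ol T}\big)\qquad\mbox{and}\qquad\prod_{\varnothing\ne T\subseteq N}\ \prod_{p=1}^{m(T)}\big(p+\sigma(\ol T)\big).
\]
\end{itemize}
\end{theorem}

Our last result concerns the constant terms introduced by Kadell \cite{kadell}. Let $\bx^{(\ba)}$ be the alphabet $\{x_iq^j:i\in N,\ 0\le j<a_i\}$. For a partition $\lambda$ of $|\bv|$, let
\[
D_{\bv,\lambda}(\ba)=\CT_\bx\bx^{-\bv}h_\lambda(\bx^{(\ba)})D_n(\bx,\ba,q).
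\]
Kadell's conjecture on one-part $\lambda$ was proved by K\'arolyi, Lascoux and Warnaar \cite{KLW}. Zhou \cite{zhou1,zhou2} found recursions for the case where $\bv$ is a rearrangement of $\lambda$; see \cite{HJZ} for an extension. Cai \cite{cai} proved that $D_{\bv,\lambda}(\ba)=0$ unless $\bv^+\ge\lambda$, meaning that for each $j\le n+1$ the $j$ largest entries of $\bv$ have sum at least $\lambda_1+\cdots+\lambda_j$. Zhou \cite{zhou1} observed that the converse appears to be true.

For a symmetric function $g$, let $g^*$ be its image under $\pp_r\mapsto-\pp_r$. For example, $h_\lambda^*=(-1)^{|\lambda|}e_\lambda$.

\begin{theorem}\label{t-kadell}
Let $g$ be a homogeneous symmetric function of degree $|\bv|$ with rational coefficients, and let $k\ge\max_iv_i$.
\begin{itemize}
\item[{\bf i}] The constant term $\CT_\bx\bx^{-\bv}g(\bx^{(\ba)})D_n(\bx,\ba,q)$ equals the right-hand side of \eqref{e-main} with $K(\bT)$ replaced by $q^{-|\bv|}\CT_\bz g^*(\bz)W_\bT(\bz)$.
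\item[{\bf ii}] If $|\lambda|=|\bv|$ and $\bv^+\ge\lambda$, then $D_{\bv,\lambda}(\ba)\ne0$ for all $\ba$ outside the zero set of some nonzero polynomial.
\end{itemize}
\end{theorem}

The proof does not use interpolation. We write the constant term as the trace of a product of Jing's Hall--Littlewood vertex operators \cite{jing}, with a different parameter $t_i$ in each factor. The operators, their form in finitely many variables (compare \cite{garsia}), and the rule for computing such traces are standard. Vertex operators were used for the $q$-Dyson product in a different way in \cite{cai}. The key observation is that, in layer $k$, the trace changes only by a simple product when we pass from infinitely many variables to $k$ variables. The smaller trace can then be evaluated one variable at a time.

Section 2 derives all the results above from three main lemmas. Section 3 collects the facts we need about symmetric functions. The main lemmas are proved in Sections 4, 5 and 6.

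\section{The proofs and their consequences}

From now on $\bv$, $g$ and $k$ are as in Theorem \ref{t-kadell}. The Main Theorem is the case $g=1$.

Let $\Lambda_k$ be the ring of symmetric polynomials in $z_1,\dots,z_k$ over $\mathbb Q[\bt]$. For $1\le c\le k$ let $\Gamma_{c,t}$ be the substitution $z_c\mapsto tz_c$, and let $\Gamma_{k+1,t}$ be the identity. For an integer $m\le k$ put
\[
\phi^m_c(\bz)=z_c^{-m}\prod_{p\ne c}\frac1{1-z_p/z_c}\quad(1\le c\le k),\qquad \phi^m_{k+1}(\bz)=\frac{(-1)^k\chi(m=k)}{z_1\cdots z_k},
\]
and define $H_{m,t}=\sum_{c=1}^{k+1}\phi^m_c\,\Gamma_{c,t}$. By Lemma \ref{l-finite} below, $H_{m,t}$ maps $\Lambda_k$ to itself and lowers degrees by $m$. Therefore
\[
O_k=g^*(\bz)\,H_{v_0,t_0}H_{v_1,t_1}\cdots H_{v_n,t_n}
\]
preserves each homogeneous component $\Lambda_k^\ell$, and we may define
\[
\Tr_k=\sum_{\ell\ge0}q^\ell\,\mathrm{tr}\big(O_k|\Lambda_k^\ell\big)\in\mathbb Q[\bt][[q]].
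\]

\begin{lem}[Main Lemma 1]\label{l-main1}
\[
\CT_\bx\bx^{-\bv}g(\bx^{(\ba)})D_n(\bx,\ba,q)=q^{-|\bv|}\frac{(q)_{|\ba|+k}}{(q)_{a_0}\cdots(q)_{a_n}}\Tr_k .
\]
\end{lem}

\begin{lem}[Main Lemma 2]\label{l-main2}
With $\bT$ ranging over the admissible chains of length $k$,
\[
\Tr_k=\sum_\bT\frac{(-1)^{d(\bT)}M(\bT)\CT_\bz g^*(\bz)W_\bT(\bz)}{\prod_{p=1}^k(1-q^pt_{\ol{T_p}})}.
\]
\end{lem}

\begin{lem}[Main Lemma 3]\label{l-main3}
If $|\bv|=0$ and $\bT$ is admissible, then $K(\bT)$ is nonzero and its coefficients are nonnegative integers.
\end{lem}

\begin{proof}[Proof of Theorems {\bf\ref{t-main}}, {\bf\ref{t-q1}} and {\bf\ref{t-kadell}(i)}]
Main Lemmas 1 and 2 together give Theorem \ref{t-kadell}(i), and hence Theorem \ref{t-main}. At $q=t_0=\cdots=t_n=1$ we have $M(\bT)=1$ and $K(\bT)=\kappa(\bT)$, so letting $q\to1$ gives Theorem \ref{t-q1}.
\end{proof}

Let us see how Theorem \ref{t-lxz} follows. For $k=1$ the admissible chains are the subsets $T\subseteq I_0$, with $K(T)=1$ and $M(T)=\prod_i\tau_{1,i}^{-v_i}=q^{L(T)}$. Write
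\[
\frac{1-q^{1+|\ba|}}{1-q^{1+|\ba|-\sigma(T)}}=q^{\sigma(T)}+\frac{1-q^{\sigma(T)}}{1-q^{1+|\ba|-\sigma(T)}}.
\]
Since $v_0=1$, the terms $(-1)^{|T|}q^{L(T)+\sigma(T)}$ cancel in pairs $T$, $T\cup\{0\}$. What remains is the sum in Theorem \ref{t-lxz}.

\begin{proof}[Proof of \eqref{e-k2} and Corollary {\bf\ref{c-second}}]
The least element $i$ of $S_1\cup S_2=\ol{T_2}$ has $\tau_{1,i}=\tau_{2,i}=1$, so its factor in $W_\bT$ cancels $1-z_2/z_1$. This proves \eqref{e-k2}.

For the corollary, let $\Sigma=\sum_{i=2}^nq^{-b_i}$ and let $j\ne0,r,s$. The admissible chains and the values of $q^{-b_r-b_s}M(\bT)K(\bT)$ are
\[
\begin{array}{c|c|c|c|c}
(\varnothing,\varnothing)&(\{0\},\varnothing)&(\{0\},\{0\})&(\{0,j\},\varnothing)&(\{0,j\},\{0\})\\\hline
t_0^2&t_0(1+q+\Sigma)&q+\Sigma&t_0q^{-b_j-c_ja_j}&q^{-b_j-c_ja_j}
\end{array}
\]
Put $\rho_p=(1-q^{p+a}t_0)/(1-q^{p+a})$. Substitute the table into \eqref{e-R} and use
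\[
\rho_2-t_0=\frac{1-t_0}{1-q^{a+2}},\qquad t_0^2-(1+q)t_0\rho_1+q\rho_1\rho_2=\frac{(1-t_0)(q-t_0)}{(q^{a+1})_2}.\qedhere
\]
\end{proof}

In the rest of this section the $a_i$ are also treated as indeterminates.

\begin{lem}\label{l-indep}
For fixed $r\ge0$, the functions $1/\big(\sigma(A_1)\cdots\sigma(A_r)\big)$, indexed by the sequences $\varnothing\ne A_1\subseteq\cdots\subseteq A_r\subseteq N$, are linearly independent.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Suppose there is a relation, and discard the terms with coefficient zero. Let $A$ be minimal under inclusion among the sets that occur. Let $m\ge1$ be the largest number of times that $A$ occurs in one sequence.

Multiply the relation by $\sigma(A)^m$ and restrict it to the hyperplane $\sigma(A)=0$. Only the sequences beginning with $m$ copies of $A$ survive. They give a nontrivial relation for the distinct sequences $\varnothing\ne A_{m+1}\setminus A\subseteq\cdots\subseteq A_r\setminus A$. The variables $a_i$ with $i\notin A$ are free on the hyperplane, so this contradicts the induction hypothesis.
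\end{proof}

\begin{proof}[Proof of Theorem {\bf\ref{t-opt}}]
Part (i) follows from Main Lemma 3 by setting $q$ and all $t_i$ equal to $1$.

Since $|\bv|=0$, no admissible chain contains $N$. We have $R^1_\bv=F\prod_{p=1}^k(p+|\ba|)$, where
\[
F(\ba)=\sum_\bT\frac{(-1)^{d(\bT)}\kappa(\bT)}{\prod_p(p+\sigma(\ol{T_p}))},\qquad
F_\infty(\ba):=\lim_{y\to\infty}y^kF(y\ba)=\sum_\bT\frac{(-1)^{d(\bT)}\kappa(\bT)}{\prod_p\sigma(\ol{T_p})}.
\]
For (ii), take the same two limits in the given expansion. By Lemma \ref{l-indep}, the value of $C_\bT$ at $q=t_0=\cdots=t_n=1$ is $(-1)^{d(\bT)}\kappa(\bT)$. This proves (ii).

For (iii), consider a term of \eqref{e-R}. The factors of its denominator are distinct. Those with $T_p=\varnothing$ cancel against $(qt_N)_k$, and the others have $p\le m(T_p)$. So both stated products are common denominators. No monomial factor is needed, because $R_\bv=(qt_N)_k\Tr_k\in\mathbb Q[\bt][[q]]$. The factors in each product are irreducible and pairwise coprime, and it remains to show that none can be removed.

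Fix $T$ with $m=m(T)\ge1$, and fix $1\le j\le m$. Suppose that $R^1_\bv$ has no pole along $j+\sigma(\ol T)=0$. Then neither has $F$. So $F$ has a denominator which is a product of factors $p+\sigma(\ol{T'})$, at most $m-1$ of them with $T'=T$. Hence the pole of $F_\infty$ along $\sigma(\ol T)=0$ has order less than $m$.

On the other hand, $T$ can occur in an admissible chain only in the first $m$ positions. The restriction of $\sigma(\ol T)^mF_\infty$ to $\sigma(\ol T)=0$ is therefore
\[
\sum_{\bT:\ T_1=\cdots=T_m=T}\frac{(-1)^{d(\bT)}\kappa(\bT)}{\prod_{p>m}\sigma(T\setminus T_p)}.
\]
This sum includes the admissible chain $(T,\dots,T,\varnothing,\dots,\varnothing)$. It is nonzero by part (i) and Lemma \ref{l-indep}, a contradiction.

Finally, suppose that $R_\bv=P/Q$, where $P$ is a polynomial and $Q$ is the stated product with $1-q^jt_{\ol T}$ omitted. Let $Q$ have $\ell$ factors. Put $q=e^{-y}$ and $t_i=e^{-ya_i}$ with real $a_i>0$, and let $y\to0$. Then $R_\bv\to R_\bv^1$, and $Q/y^\ell$ tends to the corresponding product of linear factors. Thus $P/y^\ell$ converges. Its limit is a Taylor coefficient of $P$ in $y$, which is a polynomial in $\ba$. So $R^1_\bv$ has no pole along $j+\sigma(\ol T)=0$, and we have just excluded this.
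\end{proof}

\begin{proof}[Proof of Theorem {\bf\ref{t-kadell}(ii)}]
Take $k\ge1$. By part (i), the value of $D_{\bv,\lambda}(\ba)$ at $q=1$ is $(-1)^{|\lambda|}F(\ba)(|\ba|+k)!/\prod_ia_i!$. Here $F$ is the sum in the preceding proof with $\kappa(\bT)$ replaced by
\[
\kappa_\lambda(\bT)=\CT_\bz\, e_\lambda(\bz)\prod_{c=1}^{k+1}\prod_{i\in S_c}(-1)^{c-1}\phi_c^{v_i}(\bz),\qquad S_{k+1}:=T_k ;
\]
see \eqref{e-phi} below. Each series $(-1)^{c-1}\phi_c^m$ has nonnegative coefficients.

Consider the admissible chain $T_p=\{i:v_i>p\}$. If $v_i\ge1$, then $i\in S_{v_i}$ and its series contains $1/(z_1\cdots z_{v_i})$. If $v_i\le0$, then $i\in S_1$ and its series contains every monomial of degree $-v_i$ with nonnegative exponents.

Let $\pi$ be the partition formed by the positive $v_i$, and let $\tilde\lambda$ be $\lambda$ with $|\pi|-|\bv|$ parts $1$ appended. Then $\pi$ dominates $\tilde\lambda$. Indeed, the inequalities for the parts of $\lambda$ follow from $\bv^+\ge\lambda$, and afterwards the partial sums of $\pi$ grow by at least one at each step until they reach $|\pi|$. By the Gale--Ryser theorem, the monomial $\bz^{\pi'}$ of the conjugate partition occurs in $e_{\tilde\lambda}=e_\lambda e_1^{|\pi|-|\bv|}$. Hence $\kappa_\lambda(\bT)>0$ for this chain.

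Among the chains with $\kappa_\lambda(\bT)\ne0$, take those with the largest number $r$ of members equal to $N$. Then $\lim_{y\to\infty}y^{k-r}F(y\ba)$ is a nontrivial linear combination of their functions $\prod_{p>r}\sigma(\ol{T_p})^{-1}$. By Lemma \ref{l-indep}, $F$ is a nonzero rational function.
\end{proof}

\section{Vertex operators and basic lemmas}

Let $\Lambda$ be the ring of symmetric functions in an alphabet $X$ over $\mathbb Q[\bt]$. We use plethystic brackets, with
\[
\Omega[A]=\exp\sum_{r\ge1}\frac{\pp_r[A]}r,\qquad\mbox{so that}\qquad \Omega[(t-1)y]=\frac{1-y}{1-ty}.
\]
The Hall--Littlewood vertex operator is given by
\[
\mathcal H_t(x)f=\sum_{m\in\mathbb Z}x^m\,\mathcal H_{m,t}f=\Omega[X/x]\,f[X+(t-1)x].
\]
The operator $\mathcal H_{m,t}$ maps $\Lambda$ to itself and lowers degrees by $m$.

\begin{lem}\label{l-finite}
If $m\le k$, then $(\mathcal H_{m,t}f)(z_1,\dots,z_k)=H_{m,t}\big(f(z_1,\dots,z_k)\big)$ for all $f\in\Lambda$. If $m<k$, then $H_{m,t}(e_kf)=t\,e_kH_{m,t}f$ for all $f\in\Lambda_k$.
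\end{lem}
\begin{proof}
Let $Z=z_1+\cdots+z_k$. The left-hand side of the first identity is the coefficient of $x^{-1}$ in the expansion at infinity of
\[
\frac{x^{k-m-1}f[Z+(t-1)x]}{(x-z_1)\cdots(x-z_k)}.
\]
It is therefore the sum of the finite residues. The residue at $x=z_c$ is $\phi_c^m\Gamma_{c,t}f$. There can be a pole at $x=0$ only when $m=k$, and its residue is $\phi_{k+1}^mf$. For the second identity, note that $\phi_{k+1}^m=0$ and that $\Gamma_{c,t}e_k=te_k$ for $c\le k$.
\end{proof}

\begin{lem}\label{l-fock}
For alphabets $A$ and $B$, let $E$ be the map $f\mapsto\Omega[AX]f[X+B]$. Then
\[
\sum_\lambda q^{|\lambda|}\,\big(\mbox{coefficient of $\pp_\lambda$ in }E\pp_\lambda\big)=\frac1{(q)_\infty}\,\Omega\Big[\frac{qAB}{1-q}\Big].
\]
\end{lem}
\begin{proof}
The map $E$ is the tensor product over $r\ge1$ of the maps $\pp_r^\ell\mapsto e^{\alpha\pp_r}(\pp_r+\beta)^\ell$, where $\alpha=\pp_r[A]/r$ and $\beta=\pp_r[B]$. The $r$th map contributes the factor
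\[
\sum_{\ell\ge0}q^{r\ell}\sum_j\binom\ell j\frac{(\alpha\beta)^j}{j!}=\frac1{1-q^r}\exp\frac{q^r\alpha\beta}{1-q^r}.\qedhere
\]
\end{proof}

Let $\Delta_r=\prod_{1\le p<p'\le r}(1-z_{p'}/z_p)$.

\begin{lem}\label{l-pieri}
Let $F$ be a symmetric Laurent polynomial in $z_1,\dots,z_r$, and let $\nu$ be a partition with at most $r$ parts. If $F$ is a polynomial, then $\CT\bz^{-\nu}\Delta_rF$ is the coefficient of $s_\nu$ in $F$. In general,
\[
\sum_\mu\CT\bz^{-\mu}\Delta_rF=\CT\bz^{-\nu}h_m(z_1^{-1},\dots,z_r^{-1})\Delta_rF,
\]
where $\mu$ ranges over the partitions with at most $r$ parts such that $\mu/\nu$ is a horizontal strip of size $m$.
\end{lem}
\begin{proof}
The first statement is the bialternant formula for $s_\nu$. Averaging the same formula over the symmetric group gives
\[
\CT\bz^{-\nu}\Delta_rF=\frac1{r!}\CT s_\nu(\bz^{-1})F\prod_{p\ne p'}(1-z_p/z_{p'}).
\]
Apply this to $h_m(\bz^{-1})F$ and use the Pieri rule for $h_ms_\nu$ \cite[I.5]{mac}.
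\end{proof}

\section{The trace formula and the proof of Main Lemma 1}

Let $\mathcal O=g^*\,\mathcal H_{v_0,t_0}\cdots\mathcal H_{v_n,t_n}$, acting on $\Lambda$, and define its graded trace $\Tr_\infty$ in the same way as $\Tr_k$.

\begin{lem}\label{l-infty}
\[
\Tr_\infty=q^{|\bv|}\frac{(q)_{a_0}\cdots(q)_{a_n}}{(q)_\infty}\CT_\bx\bx^{-\bv}g(\bx^{(\ba)})D_n(\bx,\ba,q).
\]
\end{lem}
\begin{proof}
Let $Y$ be an auxiliary alphabet. Put $A=\sum_ix_i^{-1}-Y$ and $B=\sum_i(t_i-1)x_i$. Composing the vertex operators gives
\[
\Omega[-XY]\,\mathcal H_{t_0}(x_0)\cdots\mathcal H_{t_n}(x_n)f=\prod_{i<j}\frac{1-x_i/x_j}{1-t_ix_i/x_j}\ \Omega[AX]f[X+B],
\]
where the product is expanded in the $x_i/x_j$ with $i<j$. We take the graded trace by Lemma \ref{l-fock} and then set $t_i=q^{a_i}$. This substitution is legitimate because the coefficient of each power of $q$ and each monomial in $\bx$ and $Y$ is a polynomial in $\bt$. After it, $-B/(1-q)=\bx^{(\ba)}$, and the trace equals
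\[
\frac{\Omega[qY\bx^{(\ba)}]}{(q)_\infty}\prod_{i<j}\frac{1-x_i/x_j}{1-q^{a_i}x_i/x_j}\prod_{i,j\in N}(qx_i/x_j)_{a_i}
=\Omega[qY\bx^{(\ba)}]\,\frac{\prod_i(q)_{a_i}}{(q)_\infty}D_n(\bx,\ba,q).
\]
By the Cauchy identity, the coefficient of $s_\lambda[Y]$ is $s_\lambda^*$ in $\Omega[-XY]$, and it is $q^{|\lambda|}s_\lambda(\bx^{(\ba)})$ in $\Omega[qY\bx^{(\ba)}]$. Extracting the coefficient of $\bx^\bv s_\lambda[Y]$ proves the lemma for $g=s_\lambda$. The general case follows by linearity.
\end{proof}

\begin{proof}[Proof of Main Lemma {\bf1}]
By Lemma \ref{l-finite}, for every $m\ge k$ the operator $\mathcal O$ induces $O_m$ on the quotient $\Lambda_m$ of $\Lambda$. Let $m>k$. Setting $z_m=0$ gives an exact sequence
\[
0\longrightarrow e_m\Lambda_m\longrightarrow\Lambda_m\longrightarrow\Lambda_{m-1}\longrightarrow0,
\]
and the surjection intertwines $O_m$ with $O_{m-1}$. Since every $v_i<m$, the second part of Lemma \ref{l-finite} gives $O_m(e_mf)=t_Ne_mO_mf$. So the graded trace on $e_m\Lambda_m$ is $q^mt_N\Tr_m$, and
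\[
\Tr_{m-1}=(1-q^mt_N)\Tr_m .
\]
The rings $\Lambda$ and $\Lambda_m$ agree in degrees at most $m$, so $\Tr_m\to\Tr_\infty$ as power series in $q$. Hence $\Tr_k=(q^{k+1}t_N)_\infty\Tr_\infty$. Now apply Lemma \ref{l-infty} and the identity $(q)_\infty/(q^{k+1+|\ba|})_\infty=(q)_{|\ba|+k}$.
\end{proof}

\section{Proof of Main Lemma 2}

We work with power series in $q$. Their coefficients are Laurent monomials in $\bz$ times power series in $z_2/z_1,\dots,z_k/z_{k-1}$ over $\mathbb Q[\bt^{\pm1}]$, or finite sums of these.

Multiply out $H_{v_0,t_0}\cdots H_{v_n,t_n}$, and put $i$ in $S_c$ when the $c$th term of $H_{v_i,t_i}$ is chosen. With $S_{k+1}=T_k$, the choices correspond to all chains of length $k$. Put $y_p=u_pz_p$. For $f\in\Lambda_k^\ell$ we obtain
\[
q^\ell O_kf=g^*\sum_\bT\Phi_\bT\,f(y_1,\dots,y_k),\qquad
\Phi_\bT=\prod_{c=1}^{k+1}\prod_{i\in S_c}\phi_c^{v_i}(\tau_{1,i}z_1,\dots,\tau_{k,i}z_k).
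\]
Write $U_p=u_1\cdots u_p=q^pt_{\ol{T_p}}$. For $0\le j\le k$ define
\begin{align*}
\Psi_j&=\prod_{r=j+1}^k\bigg(\frac1{1-U_r}\prod_{p<r}\frac{1-z_r/z_p}{1-y_r/z_p}\bigg),\\
J_j&=\sum_\bT\CT_\bz\ g^*\,\Phi_\bT\,\Psi_j\,\Delta_j\sum_{\ell(\mu)\le j}\bz^{-\mu}s_\mu(y_1,\dots,y_j),
\end{align*}
where $\ell(\mu)$ is the number of parts of $\mu$. The inner sum converges because $s_\mu(y_1,\dots,y_j)$ is divisible by $q^{|\mu|}$. Computing the trace in the Schur basis by Lemma \ref{l-pieri}, we find $J_k=\Tr_k$. We will show that $J_j=J_{j-1}$.

Fix $1\le j\le k$. Let $\mathcal R$ be the ring of rational functions over $\mathbb Q[\bt^{\pm1}]$ that are symmetric in $z_1,\dots,z_{j-1}$ and whose denominators are products of variables and of factors $1-\theta z_r/z_p$. Here $p<r$, $r\ge j$, and $\theta$ is a Laurent monomial in $\bt$. Permuting $z_1,\dots,z_{j-1}$ does not change the direction in which these factors are expanded. Also, only finitely many terms of the geometric series contribute to a given monomial in $z_j,\dots,z_k$. So in the expansion of an element of $\mathcal R$, the coefficient of each such monomial is a symmetric Laurent polynomial in $z_1,\dots,z_{j-1}$.

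\begin{lem}\label{l-sym}
Fix $T_{j-1},\dots,T_k$ and a partition $\nu$ with $\ell(\nu)<j$. Let
\[
F_\nu=\sum_\bT\Phi_\bT\,s_\nu(y_1,\dots,y_{j-1}),
\]
summed over the chains with these members. Then $F_\nu\in q^{|\nu|}\mathcal R$.
\end{lem}
\begin{proof}
We have $F_\nu=q^{|\nu|}B_0B_1\cdots B_n\,s_\nu(z_1,\dots,z_{j-1})$, where
\[
B_i=\phi_c^{v_i}\Gamma_{c,t_i}\quad\mbox{if $i\in S_c$ with $c\ge j$},\qquad
B_i=\sum_{c<j}\phi_c^{v_i}\Gamma_{c,t_i}\quad\mbox{if $i\notin T_{j-1}$}.
\]
An operator of the first kind preserves $\mathcal R$, because $\phi_c^{v_i}\in\mathcal R$ for $c\ge j$.

An operator of the second kind takes an element of $\mathcal R$ to a function symmetric in $z_1,\dots,z_{j-1}$. Apart from the permitted denominators, this function has at most simple poles along $z_p=z_{p'}$ with $p<p'<j$. Multiply it by $\prod_{p<p'<j}(z_p-z_{p'})$ and by a symmetric common multiple of the permitted denominators. The result is an antisymmetric Laurent polynomial, and so is divisible by the first product. Hence these poles are absent.
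\end{proof}

\begin{lem}\label{l-step}
$J_j=J_{j-1}$ for $1\le j\le k$.
\end{lem}
\begin{proof}
Adding $(1^j)$ to $\mu$ multiplies $\bz^{-\mu}s_\mu(y_1,\dots,y_j)$ by $U_j$. Together with the branching rule for Schur functions \cite[I.5]{mac}, this gives
\[
\sum_{\ell(\mu)\le j}\bz^{-\mu}s_\mu(y_1,\dots,y_j)=\frac1{1-U_j}\sum_{\ell(\nu)<j}s_\nu(y_1,\dots,y_{j-1})\sum_{m\ge0}y_j^m\sum_\mu\bz^{-\mu}.
\]
In the last sum, $\ell(\mu)<j$ and $\mu/\nu$ is a horizontal strip of size $m$.

Group the chains in $J_j$ according to $T_{j-1},\dots,T_k$. Within a group, $y_j$, $U_j$ and $\Psi_j$ are fixed. The contribution of the group for given $\nu$ and $m$ is
\[
\sum_\mu\CT_\bz\bz^{-\mu}\Delta_{j-1}G,\qquad G=\frac{g^*\,\Psi_j\,y_j^m\,F_\nu}{1-U_j}\prod_{p<j}(1-z_j/z_p).
\]
By Lemma \ref{l-sym}, $G\in\mathcal R[[q]]$. Take the constant term in $z_j,\dots,z_k$ first, and apply Lemma \ref{l-pieri} with $r=j-1$ to the coefficient of each power of $q$. This replaces $\sum_\mu\bz^{-\mu}$ by $\bz^{-\nu}h_m(z_1^{-1},\dots,z_{j-1}^{-1})$. Summing over $m$ produces $\prod_{p<j}(1-y_j/z_p)^{-1}$, which completes the factor $\Psi_{j-1}/\Psi_j$. Summing over $\nu$ and the groups gives $J_{j-1}$.
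\end{proof}

\begin{proof}[Proof of Main Lemma {\bf2}]
By Lemma \ref{l-step}, $\Tr_k=J_0=\sum_\bT\CT_\bz g^*\Phi_\bT\Psi_0$. We have $\Phi_\bT=0$ unless $v_i=k$ for all $i\in T_k$. Since every $v_i\le k$, this condition is equivalent to $\epsilon_k\ge0$, and it forces $\epsilon_k=0$. Assume that it holds.

For $c\le k$,
\begin{equation}\label{e-phi}
\phi_c^m(\bz)=(-1)^{c-1}\frac{z_c^{c-1-m}}{z_1\cdots z_{c-1}}\prod_{p<c}\frac1{1-z_c/z_p}\prod_{r>c}\frac1{1-z_r/z_c}.
\end{equation}
An element of $S_c$ lies in exactly the sets $T_1,\dots,T_{c-1}$ of the chain. So the total sign in $\Phi_\bT$ is $(-1)^{d(\bT)}$. The monomial factors of \eqref{e-phi} and of $\phi_{k+1}^k$ contribute $M(\bT)$, together with $z_p$ to the power
\[
-|T_p|+\sum_{i\in S_p}(p-1-v_i)=\epsilon_p-\epsilon_{p-1}.
\]
Therefore $\Phi_\bT\Psi_0=(-1)^{d(\bT)}M(\bT)W_\bT/\prod_p(1-U_p)$.

Every monomial of $g^*W_\bT$ has total degree at least $\epsilon_k-\epsilon_p=-\epsilon_p$ in the variables $z_{p+1},\dots,z_k$. Hence the constant term vanishes if some $\epsilon_p<0$, and only admissible chains remain.
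\end{proof}

\section{Proof of Main Lemma 3}

The only difficulty comes from pairs of empty blocks, whose factors in $W_\bT$ have negative coefficients. For a Laurent polynomial $F$ in $\zeta_1,\dots,\zeta_\ell$, put
\[
\langle F\rangle=\CT_\zeta F\prod_{b<c}\frac{1-\zeta_c/\zeta_b}{1-q\zeta_c/\zeta_b},
\]
where the product is expanded in powers of $q$. Write $F\equiv F'$ if $\langle F\rangle=\langle F'\rangle$.

If $G$ is symmetric in $\zeta_c$ and $\zeta_{c+1}$, then $(\zeta_c-q\zeta_{c+1})G$ times the product is antisymmetric in these two variables. So $(\zeta_c-q\zeta_{c+1})G\equiv0$. This is the usual straightening relation for Hall--Littlewood functions \cite[III.2]{mac}. By iteration, if $G$ is symmetric in $\zeta_b,\dots,\zeta_c$, then
\begin{equation}\label{e-exch}
\zeta_bG\equiv q^{c-b}\zeta_cG,\qquad\zeta_c^{-1}G\equiv q^{c-b}\zeta_b^{-1}G.
\end{equation}

\begin{lem}\label{l-local}
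Let $i\le j\le j'$, let $G$ be symmetric in $\zeta_{i+1},\dots,\zeta_{j'}$, and put
\[
G^{\alpha,\beta}_{i,j,j'}=\frac{G}{\zeta_1\cdots\zeta_j}\,h_\alpha(\zeta_{i+1},\dots,\zeta_\ell)\,h_\beta(\zeta_1^{-1},\dots,\zeta_{j'}^{-1}).
\]
Then $G^{\alpha,\beta}_{i,j,j'}$ is equivalent to an $\mathbb N[q]$-linear combination of terms $G^{\alpha',\beta'}_{m,m,m}$ with $i\le m\le j'$,
\[
0\le\alpha'\le\alpha-\max(j-m,0),\qquad 0\le\beta'\le\beta-\max(m-j,0).
\]
\end{lem}
\begin{proof}
If $i<j$, use
\[
h_\alpha(\zeta_{i+1},\dots,\zeta_\ell)=h_\alpha(\zeta_{i+2},\dots,\zeta_\ell)+\zeta_{i+1}h_{\alpha-1}(\zeta_{i+1},\dots,\zeta_\ell).
\]
Since $G^{\alpha-1,\beta}_{i,j,j'}$ is symmetric in $\zeta_{i+1},\dots,\zeta_j$, relation \eqref{e-exch} gives
\[
G^{\alpha,\beta}_{i,j,j'}\equiv G^{\alpha,\beta}_{i+1,j,j'}+q^{j-i-1}G^{\alpha-1,\beta}_{i,j-1,j'}.
\]
If $j<j'$, separate $\zeta_{j'}^{-1}$ from $h_\beta$ in the same way. Symmetry in $\zeta_{j+1},\dots,\zeta_{j'}$ gives
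\[
G^{\alpha,\beta}_{i,j,j'}\equiv G^{\alpha,\beta}_{i,j,j'-1}+q^{j'-j-1}G^{\alpha,\beta-1}_{i,j+1,j'}.
\]
Each step decreases $\alpha+\beta+j'-i$, and terms with a negative upper index vanish. So the process ends with $i=j=j'$. The middle index decreases only together with $\alpha$, and increases only together with $\beta$.
\end{proof}

Let $\mu\in\mathbb Z^\ell$ be weakly decreasing. For an integer $\eta$, call $h_\beta(\zeta_c^{-1}:\mu_c\ge\eta)$ an \emph{upper factor} and $h_\alpha(\zeta_c:\mu_c\le\eta)$ a \emph{lower factor}, with \emph{threshold} $\eta$. A \emph{standard product} is $\zeta^{-\mu}$ times finitely many such factors, where the upper factors have distinct thresholds.

\begin{lem}\label{l-pos}
If $F$ is a standard product, then $\langle F\rangle\in\mathbb N[q]$.
\end{lem}
\begin{proof}
Suppose first that $F$ has a lower factor, and choose one with the least threshold $\eta$. Let $i=\#\{c:\mu_c>\eta\}$ and $j=\#\{c:\mu_c\ge\eta\}$. There is at most one upper factor with threshold $\eta$; if there is none, insert $h_0=1$. The monomial $\zeta^{-\mu}$ and all the other factors are symmetric in $\zeta_{i+1},\dots,\zeta_j$. So $F$ has the form $G^{\alpha,\beta}_{i,j,j}$.

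In a term $G^{\alpha',\beta'}_{m,m,m}$ given by Lemma \ref{l-local}, the entries $\mu_{m+1},\dots,\mu_j$ have dropped from $\eta$ to $\eta-1$. With respect to the new $\mu$, the chosen lower factor has threshold $\eta-1$ and the upper factor still has threshold $\eta$. Every other factor keeps its threshold, since the other upper thresholds differ from $\eta$ and the other lower thresholds are at least $\eta$. So each term is again a standard product.

Repeat this with the same lower factor. Lowering an entry of $\mu$ uses up at least one unit of the degree $\alpha$, so the threshold eventually falls below every entry of $\mu$. The factor then has no variables and equals $0$ or $1$. In this way we remove all the lower factors.

Next choose the upper factor with the largest threshold $\eta$, and define $i$ and $j$ as before. Now $F$ has the form $G^{0,\beta}_{i,i,j}$. In each term given by Lemma \ref{l-local}, the entries $\mu_{i+1},\dots,\mu_m$ have risen to $\eta+1$. The chosen factor has threshold $\eta+1$, and the other factors keep their thresholds. Raising an entry uses up degree from $\beta$, so repetition removes this factor too.

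We are left with $\langle\zeta^{-\mu}\rangle$ for weakly decreasing $\mu$. In every monomial of the product defining $\langle\,\cdot\,\rangle$, the exponent of $\zeta_1$ is at most $0$ and that of $\zeta_\ell$ is at least $0$. Hence $\langle\zeta^{-\mu}\rangle=\chi(\mu=0)$.
\end{proof}

\begin{proof}[Proof of Main Lemma {\bf3}]
Consider the factor of $W_\bT$ belonging to a pair $p<r$. If $S_p=S_r=\varnothing$, it is $(1-z_r/z_p)/(1-qz_r/z_p)$. Otherwise the least $i\in S_p\cup S_r$ has $\tau_{p,i}=\tau_{r,i}=1$, and its factor cancels $1-z_r/z_p$. What remains is a product of $n_p+n_r$ geometric series $1/(1-\theta z_r/z_p)$, where each $\theta$ is a Laurent monomial in $q$ and $\bt$. If exactly one of the two blocks is empty, the $\theta$'s depend only on the nonempty block and on which of the two comes first.

Call the variables of the empty blocks $\zeta_1,\dots,\zeta_\ell$, in order, and put $\mu_c=|T_p|$ if $\zeta_c=z_p$. Then $\mu$ is weakly decreasing. For an empty block we have $\epsilon_p-\epsilon_{p-1}=-|T_p|$, so these variables occur in the leading monomial of $W_\bT$ as $\zeta^{-\mu}$.

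Let $S_b$ be a nonempty block. The empty blocks after it are those with $\mu_c\le|T_b|$. Its pairs with them contribute $n_b$ series
\[
\sum_\alpha(\theta/z_b)^\alpha h_\alpha(\zeta_c:\mu_c\le|T_b|).
\]
The empty blocks before it are those with $\mu_c\ge\eta$, where $\eta$ is any of the $n_b$ integers satisfying $|T_b|<\eta\le|T_{b-1}|$. Its pairs with them contribute $n_b$ series
\[
\sum_\beta(\theta z_b)^\beta h_\beta(\zeta_c^{-1}:\mu_c\ge\eta),
\]
and we give each of these a different $\eta$. The ranges of $\eta$ for different $b$ are disjoint.

Now expand all these series, as well as those for pairs of nonempty blocks, and take the constant term in the variables of the nonempty blocks. This writes $K(\bT)$ as a sum of Laurent monomials times values $\langle F\rangle$ of standard products, with only finitely many nonzero terms. By Lemma \ref{l-pos}, the coefficients of $K(\bT)$ are nonnegative integers.

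It remains to show that $\kappa(\bT)>0$. The integers $\gamma_p=\epsilon_p-\epsilon_{p-1}$ have nonnegative partial sums and total $0$. Matching each negative unit with an earlier positive one writes $\bz^{-\gamma}$ as a product of ratios $z_r/z_p$ with $p<r$ and $\gamma_p>0$. An empty block has $\gamma_p\le0$, so $n_p>0$ for each of these ratios. Thus $\bz^{-\gamma}$ occurs in $\prod_{p<r}(1-z_r/z_p)^{-n_p-n_r}$.
\end{proof}

\section{Concluding Remark}

The Main Theorem holds for every monomial and every choice of nonnegative parameters, and Theorem \ref{t-opt} shows that it is the shortest formula of its shape. The sum over chains still alternates in sign, however, and our nonvanishing results concern generic parameters only. We have not decided whether, for each fixed $\ba$, every lattice point of the Newton polytope of $D_n(\bx,\ba,q)$ has a coefficient that is a nonzero polynomial in $q$. Nor have we described the exceptional parameters in Theorem \ref{t-kadell}(ii).

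\begin{thebibliography}{99}\small

\bibitem{andrews} G. E. Andrews, Problems and prospects for basic hypergeometric functions, in \emph{Theory and Application of Special Functions}, Academic Press, New York, 1975, 191--224.

\bibitem{cai} T. W. Cai, Macdonald symmetric functions of rectangular shapes, \emph{J. Combin. Theory Ser. A} 128 (2014), 162--179.

\bibitem{dyson} F. J. Dyson, Statistical theory of the energy levels of complex systems I, \emph{J. Math. Phys.} 3 (1962), 140--156.

\bibitem{EZ} S. B. Ekhad and D. Zeilberger, How to extend K\'arolyi and Nagy's brilliant proof of the Zeilberger--Bressoud $q$-Dyson theorem in order to evaluate any coefficient of the $q$-Dyson product, arXiv:1308.2983.

\bibitem{garsia} A. M. Garsia, Orthogonality of Milne's polynomials and raising operators, \emph{Discrete Math.} 99 (1992), 247--264.

\bibitem{GLXZ} I. M. Gessel, L. Lv, G. Xin and Y. Zhou, A unified elementary approach to the Dyson, Morris, Aomoto, and Forrester constant term identities, \emph{J. Combin. Theory Ser. A} 115 (2008), 1417--1435.

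\bibitem{GX} I. M. Gessel and G. Xin, A short proof of the Zeilberger--Bressoud $q$-Dyson theorem, \emph{Proc. Amer. Math. Soc.} 134 (2006), 2179--2187.

\bibitem{good} I. J. Good, Short proof of a conjecture by Dyson, \emph{J. Math. Phys.} 11 (1970), 1884.

\bibitem{gunson} J. Gunson, Proof of a conjecture by Dyson in the statistical theory of energy levels, \emph{J. Math. Phys.} 3 (1962), 752--753.

\bibitem{HJZ} Z. Huang, W. Jiang and Y. Zhou, A generalization of Kadell's orthogonality ex-conjecture, arXiv:2603.08041.

\bibitem{jing} N. Jing, Vertex operators and Hall--Littlewood symmetric functions, \emph{Adv. Math.} 87 (1991), 226--248.

\bibitem{kadell} K. W. J. Kadell, A Dyson constant term orthogonality relation, \emph{J. Combin. Theory Ser. A} 89 (2000), 291--297.

\bibitem{KLW} Gy. K\'arolyi, A. Lascoux and S. O. Warnaar, Constant term identities and Poincar\'e polynomials, \emph{Trans. Amer. Math. Soc.} 367 (2015), 6809--6836.

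\bibitem{KN} Gy. K\'arolyi and Z. L. Nagy, A simple proof of the Zeilberger--Bressoud $q$-Dyson theorem, \emph{Proc. Amer. Math. Soc.} 142 (2014), 3007--3011.

\bibitem{LXZ} L. Lv, G. Xin and Y. Zhou, A family of $q$-Dyson style constant term identities, \emph{J. Combin. Theory Ser. A} 116 (2009), 12--29.

\bibitem{LXZ2} L. Lv, G. Xin and Y. Zhou, Two coefficients of the Dyson product, \emph{Electron. J. Combin.} 15 (2008), R36.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{sills} A. V. Sills, Disturbing the Dyson conjecture, in a generally GOOD way, \emph{J. Combin. Theory Ser. A} 113 (2006), 1368--1380.

\bibitem{SZ} A. V. Sills and D. Zeilberger, Disturbing the Dyson conjecture (in a GOOD way), \emph{Experiment. Math.} 15 (2006), 187--191.

\bibitem{stem} J. R. Stembridge, First layer formulas for characters of $SL(n,\mathbb C)$, \emph{Trans. Amer. Math. Soc.} 299 (1987), 319--350.

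\bibitem{wilson} K. G. Wilson, Proof of a conjecture by Dyson, \emph{J. Math. Phys.} 3 (1962), 1040--1043.

\bibitem{ZB} D. Zeilberger and D. M. Bressoud, A proof of Andrews' $q$-Dyson conjecture, \emph{Discrete Math.} 54 (1985), 201--224.

\bibitem{zhou1} Y. Zhou, On the $q$-Dyson orthogonality problem, arXiv:1911.12479.

\bibitem{zhou2} Y. Zhou, A recursion for a symmetric function generalization of the $q$-Dyson constant term identity, arXiv:2002.11229.

\end{thebibliography}

\end{document}
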